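\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\pw}[1]{^{\langle #1\rangle}}
\newcommand{\spc}[1]{{#1}^{c\,\mathrm{sp}}}
\newcommand{\sptc}[1]{{#1}^{*\mathrm{sp}}}
\newcommand{\spF}[1]{{#1}^{F\mathrm{sp}}}
\newcommand{\spint}[1]{{#1}^{-\mathrm{sp}}}

\begin{document}

\title{Powers and special parts of closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give one short proof of Epstein's theorem that the special parts of tight, Frobenius, and integral closure satisfy his axioms. It rests on three formal properties of powers and uses no valuations. We recover the special Brian\c{c}on-Skoda theorems and extend the regular case to all characteristics.
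\end{abstract}

\maketitle

\section{Introduction}

Nakayama's lemma says that $\m N$ contributes nothing toward generating a finite module $N$ over a local ring $(R,\m)$. If one only wants to generate $N$ up to a closure operation, a larger submodule can often be ignored. Vraciu \cite{Vr} found such a submodule for the tight closure of ideals, and Epstein \cite{Ep10} turned its properties into axioms. We recall his definitions. \emph{Throughout, $(R,\m,k)$ is a Noetherian local ring, and $\M$ is either $\{R\}$ or the class of finitely generated $R$-modules.}

\begin{defn}
A \emph{closure operation} $c$ gives, for each $M\in\M$, an inclusion-preserving map $N\mapsto N^c$ on the submodules of $M$, such that $N\subseteq N^c=(N^c)^c$, and $g(N^c)\subseteq g(N)^c$ for each linear map $g$ between members of $\M$. It is \emph{Nakayama} if $L\subseteq N\subseteq (L+\m N)^c$ implies $N\subseteq L^c$.
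\end{defn}

\begin{defn}\label{def:sp}
An assignment $N\mapsto\spc{N}$ is a \emph{special part of $c$} if, for all submodules $L,N$ of any $M\in\M$:
\begin{enumerate}
\item $\spc{N}$ is a submodule of $M$;
\item $\m N\subseteq\spc{N}\subseteq N^c$;
\item $\spc{(N^c)}=\spc{N}=(\spc{N})^c$;
\item $L\subseteq N\subseteq(L+\spc{N})^c$ implies $N\subseteq L^c$.
\end{enumerate}
\end{defn}

The central result of \cite{Ep10} is that three familiar closures fit this framework. It appears there in three pieces (Section 3 and Propositions 4.2 and 5.7), which we collect in one statement. The characteristic $p$ notation is recalled in Section~\ref{sec:p}.

\begin{thm}[Epstein]\label{thm:main}
Each formula below defines a special part of the corresponding closure.
\begin{enumerate}
\item[(a)] Tight closure, when $R$ has characteristic $p>0$ and a weak test element:
\[
\sptc{N}=\{z\in M\mid z^q\in(\m N^{[q]})^*\text{ for some }q=p^e\}.
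\]
\item[(b)] Frobenius closure, when $R$ has characteristic $p>0$:
\[
\spF{N}=\{z\in M\mid z^q\in\m N^{[q]}\text{ for some }q=p^e\}.
\]
\item[(c)] Integral closure of ideals, for any $R$:
\[
\spint{I}=\{x\in R\mid x^q\in\overline{\m I^q}\text{ for some }q\geq1\}.
\]
\end{enumerate}
\end{thm}

For (a), \cite{Ep10} refers to the proofs in \cite{Ep05}. Those assume a weak test element, so we have made that hypothesis explicit. We need it only for axiom (4).

The original proofs treat each closure separately. The longest is that of (c), which passes to domains, uses a multiplier argument for sums, and applies Lipman's criterion for integral dependence by valuations centered on $\m$. Epstein and Hochster \cite[Theorem 5.1 and Corollary 5.2]{EH} later described $\spint{I}$ by special equations of integral dependence, which gives another route to axioms (1) and (2).

Here we observe that, up to integral closure, ordinary powers of ideals have every property of Frobenius powers that the theorem requires. Once we work with submodules instead of elements, a single argument handles all three cases. Its model is the proof of \cite[Proposition 4.2]{Ep10}, which takes a Frobenius power and then applies Nakayama's lemma; see also \cite[Lemma 3.2]{Ep05}. The identity $\overline{(A+B)^q}=\overline{A^q+B^q}$ behind the analogy is classical, and viewing such a power map as a Frobenius map is familiar from idempotent semirings (e.g.\ \cite[Section 5]{JRT}).

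Besides the standard fact that these three closures are closure operations \cite{HH90,HS}, the proof uses only Nakayama's lemma, Krull's intersection theorem, and the reduction criterion (\ref{eq:red}) below.

\section{Axioms for powers}

Fix a closure operation $c$, and write $A\preceq B$ for $A\subseteq B^c$. This relation is transitive and respects sums. Applying $g(B^c)\subseteq g(B)^c$ to multiplication maps shows that $A\preceq B$ implies $JA\preceq JB$ for every ideal $J$.

\begin{defn}
Let $Q$ be a multiplicatively closed set of positive integers containing $1$. Suppose that for each $q\in Q$ and $M\in\M$ we have an inclusion-preserving map $A\mapsto A\pw{q}$ from the submodules of $M$ to those of some $M_q\in\M$, with $A\pw{1}=A$ and $(A\pw{q})\pw{r}=A\pw{qr}$ (ambient modules included). We call this a \emph{system of powers} for $c$ if, for all $q$ and all $A,B\subseteq M$,
\begin{enumerate}
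\item[(P1)] $A\preceq B$ if and only if $A\pw{q}\preceq B\pw{q}$;
\item[(P2)] $(A+B)\pw{q}\preceq A\pw{q}+B\pw{q}$;
\item[(P3)] $(\m A)\pw{q}\subseteq\m A\pw{q}$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:key}
Given a system of powers for $c$, the formula
\[
\spc{N}=\{z\in M\mid (Rz)\pw{q}\preceq\m N\pw{q}\text{ for some }q\in Q\}
\]
satisfies axioms (1)--(3) of Definition~\ref{def:sp}. If $c$ is Nakayama, it also satisfies axiom (4).
\end{prop}

\begin{proof}
Fix $N\subseteq M$. Call a submodule $A\subseteq M$ \emph{special} if $A\pw{q}\preceq\m N\pw{q}$ for some $q\in Q$. For example, $\m N$ is special, with $q=1$. If $q$ works for $A$, then so does $qr$ for any $r\in Q$, since (P1) and (P3) give
\[
A\pw{qr}\preceq(\m N\pw{q})\pw{r}\subseteq\m N\pw{qr}.
\]
Thus two special submodules have a common exponent, and their sum is special by (P2). As $M$ is Noetherian, there is a largest special submodule $P$. Fix $q$ with $P\pw{q}\preceq\m N\pw{q}$.

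By (P1), every $A\preceq P$ is special. Hence $P=\spc{N}$ and $P^c=P$. We have $\m N\subseteq P$, and $P\pw{q}\preceq N\pw{q}$ gives $P\subseteq N^c$ by (P1). Again by (P1), replacing $N$ with $N^c$ does not change the closure of any $\m N\pw{r}$, so it does not change $P$. This proves (1)--(3).

Finally, if $L\subseteq N\preceq L+P$, then (P1) and (P2) give
\[
L\pw{q}\subseteq N\pw{q}\preceq L\pw{q}+P\pw{q}\preceq L\pw{q}+\m N\pw{q}.
\]
When $c$ is Nakayama, it follows that $N\pw{q}\preceq L\pw{q}$, so $N\preceq L$ by (P1).
\end{proof}

\section{The special parts of tight and Frobenius closure}\label{sec:p}

Let $R$ have characteristic $p>0$, and let $Q$ consist of the powers $q=p^e$, $e\geq0$. Write $F^e(M)$ for the base change of $M$ along the $e$th iterate of Frobenius, and $z^q$ for the image of $z\in M$ in it. For $A\subseteq M$, the elements $z^q$ with $z\in A$ generate the submodule $A^{[q]}\subseteq F^e(M)$. Let $R^o$ be the set of elements lying in no minimal prime.

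By definition, $z\in B^*$ if there is $d\in R^o$ with $dz^q\in B^{[q]}$ for all $q\gg0$, and $z\in B^F$ if one can take $d=1$. A \emph{weak test element} (for $\M$) is a $d\in R^o$ for which there is a $q_0$ with $d(B^*)^{[q]}\subseteq B^{[q]}$ for all $q\geq q_0$ and all $B\subseteq M\in\M$. Every excellent local ring of characteristic $p$ has one \cite[Theorem 6.1]{HH94}.

\begin{lemma}\label{lem:p}
Frobenius powers are a system of powers for both closures. Frobenius closure is Nakayama, and so is tight closure if $R$ has a weak test element.
\end{lemma}

\begin{proof}
We have $(A+B)^{[q]}=A^{[q]}+B^{[q]}$ and $(\m A)^{[q]}=\m^{[q]}A^{[q]}$, which give (P2) and (P3). For either closure $c$, the conditions $z\in B^c$ and $z^q\in(B^{[q]})^c$ differ only by a shift of the large exponent in the definition. This gives (P1).

If $L\subseteq N\subseteq(L+\m N)^F$, then $N^{[q]}=L^{[q]}+\m N^{[q]}$ for $q\gg0$, as $N$ is finitely generated. Nakayama's lemma gives $N^{[q]}=L^{[q]}$, so $N\subseteq L^F$.

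For tight closure we condense the argument of \cite[Proposition 2.1]{Ep05}. Substituting $N\preceq L+\m N$ into itself gives $N\preceq L+\m^rN$ for all $r\geq 1$. For a weak test element $d$ and $q\geq q_0$, Krull's intersection theorem in $F^e(M)/L^{[q]}$ yields
\[
dN^{[q]}\subseteq\bigcap_{r\geq1}\bigl(L^{[q]}+\m^rN^{[q]}\bigr)=L^{[q]}.
\]
Hence $N\subseteq L^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (b)]
Apply Proposition~\ref{prop:key} and Lemma~\ref{lem:p}. For tight closure, the formula in the proposition is the definition of $\sptc{N}$. For Frobenius closure it gives $\spF{N}$, because $z^q\in(\m N^{[q]})^F$ implies $z^{qr}\in\m^{[r]}N^{[qr]}\subseteq\m N^{[qr]}$ for some $r\in Q$.
\end{proof}

\section{The special part of integral closure}

Now let $R$ have any characteristic, let $\M=\{R\}$, and let $Q$ consist of all positive integers. The reduction criterion \cite[Corollary 1.2.5]{HS} says that for ideals $J\subseteq I$,
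\begin{equation}\label{eq:red}
I\subseteq\overline{J}\iff I^{r+1}=JI^r\text{ for some }r\geq 0.\tag{$\dagger$}
\end{equation}

\begin{lemma}\label{lem:int}
Ordinary powers are a system of powers for integral closure, and integral closure is Nakayama.
\end{lemma}

\begin{proof}
If $A\preceq B$, then $A^q\preceq A^{q-1}B\preceq\dots\preceq B^q$. Conversely, an equation of integral dependence of $x^q$ over $B^q$ is also one of $x$ over $B$. This proves (P1). For $0\leq i\leq q$,
\[
(A^iB^{q-i})^q=(A^q)^i(B^q)^{q-i}\subseteq(A^q+B^q)^q,
\]
so $A^iB^{q-i}\preceq A^q+B^q$ by (P1). Summing over $i$ gives (P2). Property (P3) holds because $\m^q\subseteq\m$.

The last assertion is due to Northcott and Rees \cite{NR}. If $J\subseteq I\preceq J+\m I$, then (\ref{eq:red}) gives $I^{r+1}=JI^r+\m I^{r+1}$ for some $r$. So $I^{r+1}=JI^r$ by Nakayama's lemma, and $I\preceq J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
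Apply Proposition~\ref{prop:key} and Lemma~\ref{lem:int}. The formula in the proposition is the definition of $\spint{I}$.
\end{proof}

\section{Evolutions and special Brian\c{c}on-Skoda theorems}

The proof of the theorem is complete. We close by showing that the two applications announced in \cite{Ep10} need nothing from the original proof either.

Elements are \emph{$c$-independent} if none lies in the closure of the submodule generated by the others. The following lemma and its proof are from \cite[Lemma 2.2]{Ep10}.

\begin{lemma}\label{lem:ind}
If $c$ has a special part and $N$ has $c$-independent generators $z_1,\dotsc,z_n$, then $N\cap\spc{N}=\m N$.
\end{lemma}

\begin{proof}
Suppose $\sum r_iz_i\in\spc{N}$ with some $r_j$ a unit, and put $L=\sum_{i\neq j}Rz_i$. Then $N\subseteq L+\spc{N}$, so axiom (4) gives $z_j\in L^c$, a contradiction. The reverse inclusion follows from axiom (2).
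\end{proof}

In particular, let $I$ be a proper ideal with generators that are independent for integral closure. Then every $f\in I$ with $f^r\in I^{r+1}$ for some $r\geq1$ lies in $\m I$. This is the input to H\"ubl's criterion \cite{Hu} for evolutionary stability in \cite[Section 6]{Ep10}.

\emph{From now on, $I$ is a proper ideal generated by $n\geq1$ elements, and $w\geq0$ is an integer.} The next result is \cite[Proposition 7.4 and Corollary 7.5]{Ep10}. We keep its pigeonhole count, which goes back to \cite{HH90}, but do not need its lemmas on valuations and minimal primes.

\begin{prop}[Epstein]
If $R$ has characteristic $p>0$, then $\spint{(I^{n+w})}\subseteq\sptc{(I^{w+1})}$. If moreover all ideals of $R$ are tightly closed, then $\spint{(I^{n+w})}\subseteq\m I^{w+1}$.
\end{prop}

\begin{proof}
If $a_1+\dots+a_n=(n+w)q$, then $\sum\lfloor a_i/q\rfloor>w$. Hence $I^{(n+w)q}\subseteq(I^{w+1})^{[q]}$ for $q=p^e$. Likewise $\m^{sq}\subseteq\m^{[q]}$ if $\m$ has $s\geq1$ generators. Recall also that if $y\in\overline{B}$, then some $d\in R^o$ satisfies $dy^j\in B^j$ for all $j\gg0$ \cite[Corollary 6.8.12]{HS}.

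Put $A=I^{n+w}$, suppose $x^r\in\overline{\m A^r}$, and choose a power $q_1\geq rs$ of $p$. Since $x\in\overline{A}$ by axiom (2), we have $x^{q_1}=(x^r)^sx^{q_1-rs}\in\overline{\m^sA^{q_1}}$. So for some $d\in R^o$ and all $q=p^e\gg0$,
\[
dx^{q_1q}\in\m^{sq}A^{q_1q}\subseteq\bigl(\m\,(I^{w+1})^{[q_1]}\bigr)^{[q]}.
\]
That is, $x\in\sptc{(I^{w+1})}$.

If all ideals are tightly closed, then $1$ is a weak test element for ideals, and minimal generators of any ideal $B$ are $*$-independent. Thus $\sptc{B}=B\cap\sptc{B}=\m B$ by axiom (2) and Lemma~\ref{lem:ind}.
\end{proof}

At the end of \cite[Section 7]{Ep10}, Epstein asks for the second containment outside characteristic $p$. For regular rings it follows from the theorem of Lipman and Sathaye \cite{LS}, which states that $\overline{J^{n+w}}\subseteq J^{w+1}$ for any ideal $J$ with at most $n$ generators in a regular local ring. The idea of using a reduced fiber cone comes from H\"ubl and Huneke \cite{Hu,HuH}.

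\begin{prop}
If $R$ is regular, of any characteristic, then $\spint{(I^{n+w})}\subseteq\m I^{w+1}$.
\end{prop}

\begin{proof}
After the faithfully flat extension $R\to R[t]_{\m R[t]}$, we may assume $k$ is infinite. Let $J$ be a minimal reduction of $I$. By \cite{NR}, $J$ has at most $n$ generators and the fiber cone $\bigoplus_{i\geq0}J^i/\m J^i$ is a polynomial ring over $k$.

Put $B=J^{w+1}$ and take $x\in\spint{(I^{n+w})}$. By axiom (3), $x\in\spint{(J^{n+w})}$. So $x^r\in\overline{\m B^r}$ for some $r\geq1$, and $x\in B$ by axiom (2) and the Lipman-Sathaye theorem. An equation of integral dependence for $x^r$, say of degree $s$, now gives
\[
x^{rs}\in\sum_{i=1}^s(\m B^r)^i\,x^{r(s-i)}\subseteq\m B^{rs}.
\]
The class of $x$ in $B/\m B$ is therefore nilpotent in the fiber cone, hence zero. Thus $x\in\m B\subseteq\m I^{w+1}$.
\end{proof}

\end{document}
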